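\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bch}{\bar{\mathcal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cm}[1]{\|#1\|_{\bch}}

\title{Precise Global Estimates for Differential Equations driven by Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two-sided Gaussian estimates for the density of a differential equation driven by a fractional Brownian motion with Hurst parameter $H>1/4$. They are stated in terms of the control distance and have the exact constant $1/2$ in the exponent. For uniformly elliptic equations they hold for every $H$, all times in $(0,1]$ and all pairs of points. Under a uniform H\"ormander condition the same is true if $H\le1/2$. If $H>1/2$ they hold at bounded distances, and for each such $H$ we construct a hypoelliptic equation that has no global Gaussian lower bound.
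\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be an $m$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1)$, and let $V_1,\dots,V_m$ be $C_b^\infty$ vector fields on $\R^N$. We study the Young or rough differential equation
\begin{equation}\label{sde}
X_t=x+\sum_{i=1}^m\int_0^tV_i(X_s)\,dB^i_s,\qquad t\in[0,1].
\end{equation}
For words in the letters $1,\dots,m$, put $V_{[i]}=V_i$ and $V_{[i\alpha]}=[V_i,V_{[\alpha]}]$. Our standing assumption is that, for some $l\ge1$ and $c>0$,
\begin{equation}\label{hor}
\sum_{1\le|\alpha|\le l}V_{[\alpha]}(x)V_{[\alpha]}(x)^*\ge c\,\mathrm{Id}\qquad\text{for all }x\in\R^N .
\end{equation}
The case $l=1$ is uniform ellipticity. Under \eqref{hor}, $X_t$ has a smooth density $p(t,x,\cdot)$ \cite{BH07,CHLT15}.

Write $\Phi(x;h)$ for the solution of \eqref{sde} at time $1$ when $B$ is replaced by $h$, and $\bch$ for the Cameron--Martin space of $B$. The control distance and the Carnot--Carath\'eodory distance are
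\[
d(x,y)=\inf\{\cm h:\Phi(x;h)=y\},\qquad \rho(x,y)=\inf\Big\{\int_0^1|\dot h|\,dt:\Phi(x;h)=y\Big\}.
\]
Let $v(x,s)$ be the Lebesgue measure of the $\rho$-ball with center $x$ and radius $s$. If $l=1$, then $\rho(x,y)\asymp|x-y|$ and $v(x,s)\asymp s^N$.

For $H=1/2$, global two-sided Gaussian bounds are due to Kusuoka and Stroock \cite{KS87}. For general $H$, the limit $t^{2H}\log p(t,x,y)\to-d(x,y)^2/2$ at fixed $x,y$ is studied in \cite{BOZ15}, and \cite{BNOT16} gives a Euclidean upper bound in the elliptic case. Geng, Ouyang and Tindel \cite{GOTa} proved, for $l=1$, that $d$ is locally comparable to the Euclidean distance and that $p(t,x,y)\ge ct^{-NH}$ when $|x-y|\le t^H$ and $t$ is small. They extended both results to hypoelliptic equations in \cite{GOTb}, leaving off-diagonal lower bounds open. A near-diagonal upper bound for two-time densities is proved in \cite{GW25}.

Away from the diagonal, the closest work is that of Boedihardjo, Geng and Wang \cite{BGW26}. For elliptic equations, with a drift allowed, they prove
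\[
\PP(|X_1-x|>R)\ge c\exp\big(-CR^{2\vee(2H+1)}\big).
\]
They also show that this exponent is optimal, so the Euclidean Gaussian lower bound stated in \cite{BKT16} for $H>1/2$ needs further assumptions. They explain their results by the growth of $d$, but present this link as a heuristic. Two questions thus arise.
\begin{itemize}
\item[Q1.] Does $d$ determine the size of $p(t,x,y)$ for all $t$, $x$ and $y$?
\item[Q2.] If so, is ellipticity needed?
\end{itemize}
The next two theorems answer them.

\begin{thm}\label{main}
Let $H\in(1/4,1)$ and assume \eqref{hor}. There is $\kappa=\kappa(H,l)\in(0,1)$ with the following properties.

(i) If $l=1$ or $H\le1/2$, there is $C$ such that, for all $t\in(0,1]$ and $x,y\in\R^N$,
\begin{equation}\label{est}
\Big|\log\big(v(x,t^H)\,p(t,x,y)\big)+\frac{d(x,y)^2}{2t^{2H}}\Big|\le C\Big(1+\frac{d(x,y)}{t^H}\Big)^{2-\kappa}.
\end{equation}

(ii) If $l\ge2$ and $H>1/2$, then for every $M\ge1$ there is $C$ such that \eqref{est} holds whenever $t\in(0,1]$ and $d(x,y)\le Mt^{-\kappa}$.
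\end{thm}

\begin{rem}
For every $\delta>0$, \eqref{est} gives bounds of the type proved by Li and Yau \cite{LY86} for heat kernels:
\[
\frac{C_\delta^{-1}}{v(x,t^H)}\exp\Big(-(1+\delta)\frac{d(x,y)^2}{2t^{2H}}\Big)\le p(t,x,y)\le\frac{C_\delta}{v(x,t^H)}\exp\Big(-(1-\delta)\frac{d(x,y)^2}{2t^{2H}}\Big).
\]
These contain the local lower bounds of \cite{GOTa,GOTb}, and they make the Varadhan limit uniform in $x$ and $y$.
\end{rem}

The restriction in (ii) cannot be dropped for any $H>1/2$, even if the constant $1/2$ is given up.

\begin{thm}\label{counter}
For every $H\in(1/2,1)$ there are $C_b^\infty$ vector fields $V_1,\dots,V_4$ satisfying \eqref{hor}, a number $\delta>0$, and points $y_n$ with $d(0,y_n)\to\infty$, such that
\[
p(1,0,y_n)\le\exp\big(-d(0,y_n)^{2+\delta}\big).
\]
\end{thm}

To make \eqref{est} explicit we use a global comparison of distances.

\begin{thm}\label{dist}
Assume \eqref{hor}. For all $x,y$, with $\rho=\rho(x,y)$,
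\begin{equation}\label{comp}
C^{-1}\rho\,(1+\rho)^{-(1/2-H)_+}\le d(x,y)\le C\rho\,(1+\rho)^{(H-1/2)_+}.
\end{equation}
For the elliptic system $V_1=\cos x$, $V_2=\sin x$ on $\R$, one has $d(x,y)\asymp|x-y|^{H+1/2}$ when $|x-y|\ge1$.
\end{thm}

Theorems \ref{main} and \ref{dist} immediately give the following.

\begin{cor}\label{cor}
If $l=1$, then for all $t\in(0,1]$ and $x,y\in\R^N$,
\[
p(t,x,y)\ge\frac1{Ct^{NH}}\exp\Big(-C\,\frac{|x-y|^2(1+|x-y|)^{(2H-1)_+}}{t^{2H}}\Big).
\]
\end{cor}

\begin{rem}
The example in Theorem \ref{dist} and the case $X=x+B$ show that the exponents in \eqref{comp} and in Corollary \ref{cor} are optimal. The growth $|x-y|^{H+1/2}$ is not a new phenomenon: it underlies \cite{BG24} for $H<1/2$ and the examples of \cite{BGW26} for $H>1/2$. The local part of \eqref{comp} is due to \cite{GOTa,GOTb}.
\end{rem}

The proof of Theorem \ref{main} has two ingredients.

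(i) A tracking estimate. Along a control of large norm $r$, the effect of a typical noise can be cancelled, or reproduced, by a correction of norm $O(r^{1-\kappa})$. Cancelling it gives the lower bound. Reproducing it gives the upper bound, through Borell's inequality. The combination of that inequality with a greedy partition comes from \cite{CLL13}.

(ii) Averages over finite-dimensional Cameron--Martin shifts, which yield pointwise density bounds without integration by parts. As in \cite{KS87,GOTb}, we handle degenerate vector fields through the truncated signature.

\begin{rem}
We do not treat equations with a drift, and we have not optimized $\kappa$. For $l\ge2$ and $H>1/2$, we do not know whether the upper bound in \eqref{est} is global.
\end{rem}

\noindent\textbf{Organization of the paper.} Section \ref{s2} collects the facts we need about $\bch$, rough differential equations and scaling charts. Section \ref{s3} proves Theorems \ref{dist}, \ref{main} and \ref{counter}, in that order.

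\section{Preliminary results.}\label{s2}

Constants $c,C$ depend only on $H$, $l$ and the vector fields, unless stated otherwise. Fix $\gamma<H$ with $\gamma>\max(1/4,3H/4)$, $1/\gamma\notin\mathbb N$, and $\gamma>1/2$ if $H>1/2$. Put
\[
q=\max\{1,(H+1/2)^{-1}\}.
\]
Then $q<2$, $Hq<1$ and $\gamma+1/q>1$. For an interval $I$, $|h|_I$ is the $q$-variation of a path $h$, and $\|z\|_I$ is the homogeneous $1/\gamma$-variation norm of a geometric rough path $z$. We write $\|z\|=\|z\|_{[0,1]}$.

\subsection{The Cameron--Martin space.}

Define the energy $E_I(h)$ as
\[
\iint_{I^2}\frac{|h_t-h_s|^2}{|t-s|^{2H+2}}\,ds\,dt,\qquad\int_I|\dot h|^2dt,\qquad\iint_{I^2}\frac{|\dot h_t-\dot h_s|^2}{|t-s|^{2H}}\,ds\,dt
\]
for $H<1/2$, $H=1/2$ and $H>1/2$ respectively. It is superadditive in $I$. The space $\bch$ consists of the paths in $W^{H+1/2,2}(0,1)$ that vanish at $0$, and
\[
\cm h^2\asymp E_{[0,1]}(h)+\mathbf 1_{H>1/2}\int_0^1|\dot h|^2dt
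\]
(see \cite{Pic11}, and \cite[Section 2]{BGW26} for $H>1/2$). For $H\le1/2$, the Besov--variation embedding \cite{FV06} gives
\begin{equation}\label{emb1}
|h|_I\le C|I|^HE_I(h)^{1/2}.
\end{equation}
For $H>1/2$, let $e$ be the mean of $\dot h$ on $I$. The fractional Sobolev--Poincar\'e inequality bounds $\|\dot h-e\|_{L^{1/(1-H)}(I)}$ by $CE_I(h)^{1/2}$. Hence
\begin{equation}\label{emb2}
\int_J|\dot h-e|\,dt\le C|J|^HE_I(h)^{1/2}\qquad\text{for }J\subset I .
\end{equation}
In all cases,
\begin{equation}\label{emb}
|h|_I\le C|I|^H\cm h .
\end{equation}

Given a path $g$ on $[0,1]$ with $g(0)=0$, let $g^J$ be its affine reparametrization over the interval $J$, extended by constants.

\begin{lem}\label{glue}
Let $\mathcal F$ be a finite-dimensional normed space of paths $g$ with $g(0)=0$ and $\dot g\in C_c^\infty(0,1)$. If $g_j\in\mathcal F$ and $J_j\subset I_j\subset[0,1]$, where the $I_j$ do not overlap, then
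\[
\Big\|\sum_jg_j^{J_j}\Big\|_{\bch}^2\le C\sum_j\frac{|g_j|^2}{|J_j|^{2H}}+C\,\mathbf 1_{H<1/2}\sum_j\frac{|g_j(1)|^2}{|I_j|}.
\]
\end{lem}

\begin{proof}
By scaling, $E_\R(g^J)\le C|g|^2|J|^{-2H}$. If functions $f_j$ have non-overlapping supports, then $|\sum_j(f_j(t)-f_j(s))|^2\le2\sum_j|f_j(t)-f_j(s)|^2$ almost everywhere. For $H\ge1/2$, apply this to the derivatives of the $g_j^{J_j}$. For $H<1/2$, let $\ell_j$ be the path that is linear on $I_j$, constant outside, and goes from $0$ to $g_j(1)$. Apply the inequality to $g_j^{J_j}-\ell_j$, and use $\cm{\sum\ell_j}^2\le C\int|\sum\dot\ell_j|^2$.
\end{proof}

Let $\mathcal K$ be the closed unit ball of $\bch$, and $\mathcal I(k)$ the Wiener integral of $k\in\bch$. We use the Cameron--Martin formula and Borell's inequality \cite{Bor75}:
\begin{gather}
\E f(B)=\E\big[f(B+k)\,e^{-\mathcal I(k)-\cm k^2/2}\big],\label{CM}\\
\PP(B\notin G+r\mathcal K)\le e^{-r^2/2}\qquad\text{if $G$ is compact and }\PP(B\in G)\ge1/2.\label{borell}
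\end{gather}

\subsection{Rough differential equations.}

The following facts are in \cite[Chapters 9--11 and 15]{FV10}. Almost every path $w$ of $B$ has a rough path lift, and for all $h\in\bch$ the lift of $w+h$ is the translate of that of $w$. The variable $\|B\|$ has Gaussian tails. Fix $M_0$ such that, with probability greater than $3/4$,
\begin{equation}\label{hol}
\|B\|_I\le M_0|I|^\gamma\qquad\text{for all }I.
\end{equation}
We call a set $G$ of such paths \emph{typical} if it is compact, has probability at least $1/2$, and its elements satisfy \eqref{hol}.

Let $z^\beta_{0,s}$ denote the iterated integrals of $z$, with $z^\emptyset=1$. Let $S(z)$ be the signature truncated at order $l$, and $\mathfrak g$ the free step-$l$ nilpotent Lie algebra with generators $e_1,\dots,e_m$. Let $\Phi_I(x;z)$ be the flow over $I$ of $C_b^\infty$ vector fields $W_i$. In (R2)--(R4) below, $\|z\|_I$ and $|h|_I$ are bounded, and the constants depend only on that bound and on finitely many $C^k$ norms of $W$.
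\begin{itemize}
\item[(R1)] $\|z+h\|_I\le C(\|z\|_I+|h|_I)$. An iterated integral over $I$ with $i$ factors $dz$ and $j$ factors $dh$ is at most $C_{i,j}\|z\|_I^i|h|_I^j$.
\item[(R2)] $\Phi_I(\cdot\,;z)$ and its inverse are within $C\|z\|_I$ of the identity in $C^1$. Also, $|\Phi_I(x;z+h)-\Phi_I(x;h)|\le C\|z\|_I$.
\item[(R3)] $\Phi(x;z)=\mathcal A S(z)+O(\|z\|^{l+1})$, where $\mathcal A$ is the linear map sending $e_{i_1}\cdots e_{i_k}$ to $W_{i_1}\cdots W_{i_k}\mathrm{id}(x)$. In particular $\mathcal Ae_{[\alpha]}=W_{[\alpha]}(x)$.
\item[(R4)] The map $h\mapsto\Phi(x;z+h)$ has bounded first and second derivatives. If $\mathbf J$ is the Jacobian of the flow, the derivative at $h=0$ in a smooth direction $g$ is
\[
\mathbf J\Big(\sum_{|\beta|<l}\sum_iW_{[\beta i]}(x)\int_0^1z^\beta_{0,s}\,dg^i_s+O\big(\|z\|^l\|\dot g\|_{L^1}\big)\Big).
\]
\end{itemize}
The last formula is Duhamel's formula, combined with $l$ iterations of $d(\mathbf J_s^{-1}U(X_s))=\sum_j\mathbf J_s^{-1}[W_j,U](X_s)\,dz^j_s$.

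\begin{lem}\label{loop}
There are a path $g^*$ with $\dot g^*\in C_c^\infty(0,1)$ and $S(g^*)=1$, and functions $\varphi_\beta\in C_c^\infty(0,1)$ indexed by $|\beta|<l$, such that the matrix
\[
\mathbf M(z)=\Big(\int_0^1z^\beta_{0,s}\,\varphi_{\beta'}(s)\,ds\Big)_{|\beta|,|\beta'|<l}
\]
is the identity at $z=g^*$.
\end{lem}

\begin{proof}
The coefficient of $s_1\cdots s_k$ in $e^{s_1e_{i_1}}\cdots e^{s_ke_{i_k}}$ is $e_{i_1}\cdots e_{i_k}$. So finitely many piecewise linear paths have signatures that span the truncated tensor algebra. Let $g^*$ run through each of them forwards and then backwards, with a smooth parametrization. The functions $s\mapsto(g^*)^\beta_{0,s}$ are then linearly independent, and we take $(\varphi_\beta)$ to be a dual family.
\end{proof}

Let $\mathcal E$ be the span of the paths $\xi_{\beta i}=e_i\int_0^\cdot\varphi_\beta$, and let $\mathcal F=\mathcal E+\R g^*$, with a Euclidean norm. We need two consequences of the lemma.

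First, by Duhamel's formula, the derivative of $\log S$ at $g^*$ in the direction $\xi_{\beta i}$ is $e_{[\beta i]}$. This derivative therefore maps some subspace $\mathcal E_0\subset\mathcal E$ isomorphically onto $\mathfrak g$.

Second, put $Q=\det\mathbf M$. For every $z$, the function $s\mapsto Q(z+sg^*)$ is a monic polynomial of degree $n_0=\sum_{|\beta|<l}|\beta|$. If $l=1$, then $Q\equiv1$.

\subsection{Scaling charts.}

For $\lambda\in(0,1]$ put $A_\lambda=\sum_{1\le|\alpha|\le l}\lambda^{2|\alpha|}V_{[\alpha]}V_{[\alpha]}^*$. The next result is due to Nagel, Stein and Wainger \cite{NSW85}. Its constants depend only on the constant in \eqref{hor} and on finitely many $C^k$ norms of $V$; see \cite[Theorem 4.7 and Section 7.1]{SS18}. For $l=1$ one can simply take $\Psi_{x,\lambda}(u)=x+\lambda u$.

\begin{prop}\label{chart}
For $x\in\R^N$ and $\lambda\in(0,1]$ there is a diffeomorphism $\Psi_{x,\lambda}$ from the unit ball onto a neighborhood of $x$, with $\Psi_{x,\lambda}(0)=x$, such that the following holds uniformly in $(x,\lambda)$. The pullbacks $W_i$ of $\lambda V_i$ are bounded in every $C^k$ and satisfy \eqref{hor} on the unit ball. Moreover, $v(x,\lambda)\asymp\det A_\lambda(x)^{1/2}$.
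\end{prop}

Let $D_\lambda$ be the distance of the Riemannian metric $A_\lambda^{-1}$, and $\vol_\lambda=(\det A_\lambda)^{-1/2}dy$ its volume. Near the center of each chart, they are uniformly comparable to the Euclidean distance and to Lebesgue measure. Hence, when $\|z\|_I$ and $|h|_I$ are below a small constant, (R2)--(R4) apply in the charts to the drivers $\lambda z$ and $\lambda(z+h)$, uniformly in $\lambda$. In particular, such flows are bi-Lipschitz for $D_\lambda$ and change $\vol_\lambda$ by a bounded factor.

For $\ep\le\lambda$ we have $A_\lambda\le(\lambda/\ep)^{2l}A_\ep$. Using this and $v(x,\ep)\le v(y,\min(1,\ep+\rho(x,y)))$ when $\ep+\rho(x,y)\le1$, and $v(x,\ep)\le C$ otherwise, we get
\begin{equation}\label{doub}
\vol_\lambda\ge(\ep/\lambda)^{Nl}\vol_\ep,\qquad v(x,\ep)\le C\big(1+\rho(x,y)/\ep\big)^{Nl}v(y,\ep).
\end{equation}

\section{Proof of main results.}\label{s3}

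Throughout, $\ep=t^H$. By self-similarity, $X_t$ has the law of $\Phi(x;\ep B)$.

\subsection{Steering on one interval}

\begin{lem}\label{steer}
There are $\mu_0\in(0,1/2)$ and $C$ with the following property. For each $\mu\le\mu_0$ there is a probability measure $\nu_\mu$ on
\[
\{g\in\mathcal F:\ |g|\le C\mu,\ |g(1)|\le C\mu^l\}
\]
such that, for all $x$, $\lambda\le1$ and $\|z\|\le\mu$, the law of $\Phi(x;\lambda(z+g))$ under $\nu_\mu$ dominates $\mu^C\vol_\lambda$ on the $D_\lambda$-ball of radius $\mu^l$ about $\Phi(x;\lambda z)$. If $l=1$, it suffices that $\|z\|\le\mu_0$.
\end{lem}

\begin{proof}
Work in the chart $\Psi_{x,\lambda}$, and write $\Phi(z)$ for the endpoint there. Put $s=L\mu$. We choose $L$ large first, and then $\mu_0$ small.

We first construct $\nu_\mu$, a constant $\delta>0$ independent of $L$, and a $Cs^{-l}$-Lipschitz map $u\mapsto g(u)$ on $\{u\in\mathfrak g:|u|\le\delta s^l\}$. The map may depend on $z$, but $\nu_\mu$ will not. We require that $\nu_\mu$ dominate the image of $c\,du$ under this map, and that
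\begin{equation}\label{lin}
\Phi(z+g(u))-\Phi(z)=\mathcal Au+O\big((\mu_0+s)s^l\big).
\end{equation}

If $l=1$, take $g(u)=u\int_0^\cdot\varphi_\emptyset$, and let $\nu_\mu$ be the law of $g(u)$ for $u$ uniform on $\{|u|\le s\}$. Then \eqref{lin} follows from (R4).

If $l\ge2$, let $\nu_\mu$ be the uniform measure on
\[
\{g=s(g^*+\xi):\ \xi\in\mathcal E_0,\ |\xi|\le1,\ |g(1)|\le s^l\}.
\]
The dilated path $z'=z/s$ satisfies $\|z'\|\le1/L$. By (R1), the polynomial map
\[
\mathcal E_0\ni\xi\mapsto\log\big(S(z')^{-1}S(z'+g^*+\xi)\big)
\]
is $O(1/L)$-close to the map obtained for $z'=0$. The latter vanishes at $0$ and has an invertible differential there. So for large $L$ our map has a uniformly bi-Lipschitz inverse branch, defined on a ball of fixed radius $\delta\le1$ about $0$ and with values in the unit ball of $\mathcal E_0$.

Dilating by $s$, we obtain for $|u|\le\delta s^l$ a path $g(u)$ with $S(z+g(u))=S(z)e^u$. Its increment $g(u)(1)$ is the first-level part of $u$, so $g(u)$ lies in the support of $\nu_\mu$. The Lipschitz bound and the domination follow from the bi-Lipschitz property. Since $S(z)e^u=S(z)+u+O(s^{l+1})$, (R3) gives \eqref{lin}.

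By \eqref{hor}, $\mathcal A|_{\mathfrak g}$ has a bounded right inverse. Write $u=u'+u''$, with $u'$ in its kernel and $u''$ orthogonal to the kernel. Fix $|u'|\le\delta s^l/2$. By \eqref{lin} and Brouwer's theorem, the image of $\{|u''|\le\delta s^l/2\}$ under $u''\mapsto\Phi(z+g(u))$ contains the Euclidean ball of radius $c\delta s^l$ about $\Phi(z)$. For large $L$, this ball contains the required $D_\lambda$-ball. The map is $Cs^{-l}$-Lipschitz, so by the area formula the image of $du''$ dominates $cs^{lN}$ times Lebesgue measure on the ball. Integrating in $u'$ finishes the proof.
\end{proof}

\subsection{Proof of the distance comparison}

\begin{proof}[Proof of Theorem \ref{dist}]
Lemma \ref{steer} with $z=0$, and the compactness of the support of $\nu_{\mu_0}$, give
\begin{equation}\label{reach}
D_\lambda(x,y)\le\mu_0^l\quad\Longrightarrow\quad y=\Phi(x;\lambda g)\text{ for some }g\in\mathcal F\text{ with }|g|\le C.
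\end{equation}

\emph{Upper bound.} By definition, $D_\lambda\le\rho/\lambda$. Cut an almost minimizing path from $x$ to $y$ into $n\asymp1+\rho$ pieces of length at most $2\rho/n\le\mu_0^l$. Apply \eqref{reach} to each piece, with $\lambda=2\rho/(n\mu_0^l)$. Place the resulting controls on $n$ intervals of length $1/n$. Lemma \ref{glue} gives $d^2\le C(\rho/n)^2(n^{1+2H}+n^2)$, as required.

\emph{Lower bound.} Suppose $|h|_I$ is below a small constant, and take $\lambda=L|h|_I$ with $L$ a large constant. By (R2), $D_\lambda(x',\Phi_I(x';h))\le C/L\le\mu_0^l$ for all $x'$. So \eqref{reach} gives $\rho(x',\Phi_I(x';h))\le C|h|_I$. For general $h$, cut $[0,1]$ into at most $1+C|h|_{[0,1]}^q$ such intervals. With \eqref{emb}, this yields $\rho\le C\max(d,d^q)$.

\emph{The example.} Let $\Delta=y-x\ge1$; the case $x>y$ is symmetric. The case $H=1/2$ follows from \eqref{comp}. If $H<1/2$, the control with $\dot h_t=\Delta(\cos(x+\Delta t),\sin(x+\Delta t))$ joins $x$ to $y$. It satisfies $|h_t-h_s|\le\min(2,\Delta|t-s|)$, so $\cm h^2\le C\Delta^{2H+1}$.

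If $H>1/2$, let $h$ join $x$ to $y$. There are $n=\lfloor\Delta/3\pi\rfloor$ non-overlapping time intervals $I$ on which the solution advances by $3\pi$. Let $e$ be the mean of $\dot h$ on such an $I$. During $I$, the solution crosses a segment of length $\pi$ on which $e^1\cos+e^2\sin\le0$. Hence
\[
\pi\le\int_I|\dot h-e|\,dt\le C|I|^HE_I(h)^{1/2}.
\]
By Jensen's inequality, $C\cm h^2\ge\sum_I|I|^{-2H}\ge n^{1+2H}$. The remaining inequalities follow from \eqref{comp}.
\end{proof}

\subsection{Tracking a trajectory}

Put $\kappa_0=\gamma(1-Hq)/l$, and let $G$ be a typical set.

\begin{prop}\label{track}
There are $\kappa_1=\kappa_1(H,l)\in(0,1)$, $r_0$ and $C$ with the following property. Let $\ep\in(0,1]$, $r\ge r_0$, $\cm h\le r$ and $\lambda=\min(1,\ep r)$. If $l\ge2$ and $H>1/2$, assume also that $\ep r\le M'r^{\kappa_0}$; in that case $C$ depends on $M'\ge1$.

Then there is a probability measure $\nu$, carried by a subspace $\mathcal L\subset\bch$ of dimension at most $Cr^q$, such that:
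\begin{itemize}
\item[(a)] $\cm k\le r+Cr^{1-\kappa_1}$ on the support of $\nu$;
\item[(b)] for all $x$ and all $w,w'\in G\cup\{0\}$, the law of $\Phi(x;\ep(w+k))$ under $\nu(dk)$ dominates $e^{-Cr^q\log r}\vol_\lambda$ on the $D_\lambda$-ball of radius $1/r$ about $\Phi(x;\ep(w'+h))$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\sigma=\ep/\lambda\le1$ and $R=\sigma r=\max(1,\ep r)\le r$. Then $\cm{\sigma h}\le R$, and the driver $\ep z$ equals $\lambda\sigma z$. We choose a small constant $a$, then a large constant $K$, and finally $r_0$.

\emph{Step 1: the partition.} The function $\psi(I)=|\sigma h|_I+R|I|^{1/q}$ is continuous and subadditive. Cut $[0,1]$ successively into intervals with $\psi=a$, and merge the remainder with the last of them. This gives intervals $I_1,\dots,I_n$ with $a\le\psi(I_j)\le2a$. Superadditivity of $q$-th powers and \eqref{emb} give
\begin{equation}\label{part}
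n\le CR^q,\qquad cR^{-1/H}\le|I_j|\le R^{-1},\qquad c/r\le\sigma|I_j|^\gamma\le r^{-\gamma}.
\end{equation}
If $H\le1/2$, then \eqref{emb1} gives $a^2\le C|I_j|^{2H}(E_{I_j}(\sigma h)+R^2|I_j|)$. Using this for $H\le1/2$ and \eqref{part} for $H>1/2$, we obtain
\begin{equation}\label{sum}
\sum_j|I_j|^{-2H}\le\begin{cases}CR^2,&H\le1/2,\\CR^3,&H>1/2.\end{cases}
\end{equation}

Define $\mu_j$ by $\mu_j^l=K\sigma|I_j|^\gamma$. If $l=1$, put $J_j=I_j$. If $l\ge2$, cut $I_j$ into $\lceil\mu_j^{-q}\rceil$ equal parts, and let $J_j$ be a part with $|\sigma h|_{J_j}\le2a\mu_j$. Let $\nu$ be the law of
\[
k=h+\sigma^{-1}\sum_jg_j^{J_j},\qquad g_j\text{ independent with laws }\nu_{\mu_j}.
\]
The bound on $\dim\mathcal L$ follows from \eqref{part}.

\emph{Step 2: proof of (a).} By Lemma \ref{glue}, $\sigma^2\cm{k-h}^2\le C(\Sigma_1+\mathbf 1_{H<1/2}\Sigma_2)$, where
\[
\Sigma_1=\sum_j\mu_j^2|J_j|^{-2H},\qquad\Sigma_2=\sum_j\mu_j^{2l}|I_j|^{-1}.
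\]
Since $R/\sigma=r$, it suffices to bound both sums by $CR^2$ times a negative power of $r$.

We have $|J_j|\ge\frac12\mu_j^q|I_j|$ and $\mu_j\le Cr^{-\gamma/l}$, so $\Sigma_1\le Cr^{-2\kappa_0}\sum_j|I_j|^{-2H}$. By \eqref{sum}, this is at most $CR^2r^{-\kappa_0}$ if $H\le1/2$ or if $R\le M'r^{\kappa_0}$. In the remaining case, $l=1$ and $H>1/2$, we use \eqref{part} and $H-\gamma<H/4$:
\[
\Sigma_1=K^2\sigma^2\sum_j|I_j|^{-2(H-\gamma)}\le C\sigma^2R^{3/2}\le CR^2r^{-1/2}.
\]
If $H<1/2$, put $\theta=2\gamma+2H-1\in(0,1)$. Then $\sigma^2|I_j|^\theta\le r^{-\theta}$, and
\[
\Sigma_2=K^2\sum_j\sigma^2|I_j|^{\theta}|I_j|^{-2H}\le CR^2r^{-\theta}.
\]

\emph{Step 3: proof of (b).} Let $y_j$ be the position, at the end of $I_j$, of the solution driven by $\ep(w'+h)$, and put $y_0=x$. Let $\mathcal B_j$ be the $D_\lambda$-ball of radius $1/r$ about $y_j$.

On $I_j$, the paths $\sigma(w+h)$ and $\sigma(w'+h)$ have norm at most $C(a+r^{-\gamma})$, so the charts apply. For $x'\in\mathcal B_{j-1}$, (R2) and \eqref{part} give
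\[
D_\lambda\big(\Phi_{I_j}(x';\ep(w+h)),y_j\big)\le C/r+C\sigma|I_j|^\gamma\le C\sigma|I_j|^\gamma,
\]
with $C$ independent of $K$. Pull $\mathcal B_j$ back to the end of $J_j$ along the flow driven by $\ep(w+h)$. For large $K$, the resulting set lies within distance $\mu_j^l$ of the position of the uncorrected solution started from $x'$.

The hypothesis of Lemma \ref{steer} holds on $J_j$. For $l=1$, this is because $a$ is small. For $l\ge2$, we have $\|\sigma(w+h)\|_{J_j}\le C(\mu_j^2+a\mu_j)\le\mu_j$. Apply the lemma, and then flow forward to the end of $I_j$. Since $\mu_j\ge r^{-C}$, we find that for every starting point $x'\in\mathcal B_{j-1}$, the law of the position at the end of $I_j$ dominates $r^{-C}\vol_\lambda$ on $\mathcal B_j$.

The $g_j$ are independent and $\vol_\lambda(\mathcal B_j)\ge cr^{-N}$. Iterating over $n\le Cr^q$ steps proves (b).
\end{proof}

\subsection{Lower bounds for the density}

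Put $u=d(x,y)/\ep$, and fix $\kappa\le\min(\kappa_1,1-q/2,H\kappa_0)$. Two observations apply to both halves of Theorem \ref{main}.

First, $\rho(x,y)/\ep\le C(1+u)^2$ by Theorem \ref{dist}. By \eqref{doub}, we may therefore replace $v(x,\ep)$ by $v(y,\ep)$ in \eqref{est}.

Second, we only apply Proposition \ref{track} with $r\le r_0+1+u$. In case (ii) of the theorem, $\ep r^{1-\kappa_0}\le C+\ep^{\kappa_0}d(x,y)^{1-\kappa_0}\le C+M$, so its extra hypothesis holds.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Put $r=\max(r_0,u+1)$, and choose $h$ with $\Phi(x;\ep h)=y$ and $\cm h\le r$. Take $\nu$ and $\mathcal L$ from Proposition \ref{track}. Let $\Gamma$ be the supremum of $|\mathcal I(k)|$ over the unit ball of $\mathcal L$. Since $\E\Gamma^2=\dim\mathcal L$, the event $\{B\in G,\ \Gamma\le Cr^{q/2}\}$ has probability at least $1/4$.

Let $f\ge0$ be supported in the $D_\lambda$-ball of radius $1/r$ about $y$. Integrate \eqref{CM} against $\nu(dk)$ and restrict to the event above. Parts (a) and (b), with $w=B$ and $w'=0$, give
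\[
\E f(X_t)\ge\frac14\exp\Big(-\frac12\big(r+Cr^{1-\kappa_1}\big)^2-Cr^{1+q/2}-Cr^q\log r\Big)\int f\,d\vol_\lambda .
\]
Now use $\lambda/\ep\le r$, \eqref{doub} and the continuity of $p$. We obtain
\[
v(y,\ep)\,p(t,x,y)\ge\exp\big(-u^2/2-C(1+u)^{2-\kappa}\big).\qedhere
\]
\end{proof}

\subsection{Upper bounds for the density}

The next proposition holds for all $H$ and $l$.

\begin{prop}\label{upper}
There is $C$ such that $v(y,\ep)p(t,x,y)\le C$ for all $t,x,y$. Moreover, let $r\ge C$ and let $G$ be typical. If some neighborhood of $y$ contains no point $\Phi(x;\ep(w+h))$ with $w\in G$ and $\cm h\le r$, then
\[
v(y,\ep)\,p(t,x,y)\le r^Ce^{-(r-1)^2/2}.
\]
\end{prop}

\begin{proof}
We choose large constants $a_1$ and then $a_2$, and consider integers $j\ge j_0$ with $j_0$ large. Put $\tau=j^{-a_1}$. Let $J_1,\dots,J_{j^2}$ be consecutive intervals of length $\tau$, the last ending at $1$. Let $Z_i$ be the path $\tau^{-H}B|_{J_i}$, reparametrized over $[0,1]$. Each $Z_i$ has the law of $B$. For $b=2,3,4$, define
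\[
\Omega_j^b=\Big\{\max_i\|Z_i\|\le j^b,\ \max_i|Q(Z_i)|\ge j^{-3n_0-b}\Big\}.
\]
By Lemma \ref{glue}, $\cm{\tau^Hg^{J_i}}\le C|g|$ for $g\in\mathcal F$.

\emph{Step 1: $\PP((\Omega_j^2)^c)\le Ce^{-j^2}$.} The first condition fails with probability at most $Cj^2e^{-cj^4}$. Let $\mathcal N$ be the event that the second fails. It is empty if $l=1$.

For $l\ge2$, take $k=\tau^H\sum_is_i(g^*)^{J_i}$, with $s_i$ independent and uniform on $[0,cj^{-2}]$, so that $\cm k\le1$. This shift replaces $Z_i$ by $Z_i+s_ig^*$. A monic polynomial of degree $n_0$ has modulus less than $\eta$ on a set of length at most $2n_0\eta^{1/n_0}$. So for each fixed path $B$, the probability over $(s_i)$ that $B+k\in\mathcal N$ is at most $(C/j)^{j^2}\le e^{-2j^2}$. Averaging \eqref{CM} over $(s_i)$ and using Cauchy--Schwarz gives $\PP(\mathcal N)\le e^{1/2-j^2}$.

\emph{Step 2: small shifts spread out the endpoint.} Let $k_\xi=\tau^H\sum_i\xi_i^{J_i}$, with $\xi_i$ independent and uniform in the ball of radius $j^{-a_2}$ of $\mathcal E$. We claim that, for each fixed path $B\in\Omega_j^4$,
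\begin{equation}\label{spread}
\text{the law of $\Phi(x;\ep(B+k_\xi))$ is at most $j^C\vol_\ep$.}
\end{equation}
Choose $i$ with $|Q(Z_i)|\ge j^{-3n_0-4}$, and fix all $\xi_{i'}$ with $i'\ne i$. Work in the chart at scale $\ep$ centered at the position at the start of $J_i$. Let $\Theta(\xi_i)$ be the position at the end of $J_i$. The driver in this chart is $\tau^H(Z_i+\xi_i)$. By (R4),
\[
D\Theta(0)\,\xi_{\beta'n}=\mathbf J\Big(\sum_\beta\tau^{H(|\beta|+1)}\mathbf M(Z_i)_{\beta\beta'}W_{[\beta n]}(0)+O\big(\tau^{H(l+1)}j^{4l}\big)\Big).
\]
By Cramer's rule, $\|\mathbf M(Z_i)^{-1}\|\le j^{C_1}$, with $C_1$ independent of $a_1$. By \eqref{hor}, the $N$-th singular value of $D\Theta(0)$ is at least
\[
c\tau^{Hl}j^{-C_1}-C\tau^{H(l+1)}j^{4l}.
\]
For large $a_1$, this exceeds $j^{-C_2}$ for some $C_2$.

The second derivative of $\Theta$ is bounded. Take $a_2>C_2$. Then, on each $N$-dimensional slice of the ball orthogonal to $\ker D\Theta(0)$, the map $\Theta$ is injective with Jacobian at least $j^{-C}$. So the law of $\Theta(\xi_i)$ has density at most $j^C$. The driver after $J_i$ has norm at most $Cj^6\tau^H$, which is small, so its flow changes $\vol_\ep$ by a bounded factor. This proves \eqref{spread}.

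\emph{Step 3: localization.} We have $\cm{k_\xi}\le Cj^{2-a_2}$. By \eqref{emb} and (R1), if $a_2$ is large, the shifts $\pm k_\xi$ map $\Omega_{j'}^b$ into $\Omega_{j'}^{b+1}$ for $j'\in\{j-1,j\}$ and $b\in\{2,3\}$.

The variable $\Gamma=\sup_\xi|\mathcal I(k_\xi)|$ is at most $j^{-a_2}$ times a sum of $Cj^2$ moduli of centered Gaussians with bounded variances. So Jensen's inequality gives $\E e^{j^2\Gamma}\le C$.

Let $T\subset\Omega_j^3$ be an event, and let $T'$ be an event containing $T-k_\xi$ for all $\xi$. Average \eqref{CM} over $\xi$, and use \eqref{spread} and H\"older's inequality. For $f\ge0$, this gives
\begin{equation}\label{loc}
\E\big[f(\Phi(x;\ep B));T\big]\le j^C\,\E[e^\Gamma;T']\int f\,d\vol_\ep\le Cj^C\,\PP(T')^{1-j^{-2}}\int f\,d\vol_\ep .
\end{equation}

Put $j_1=\lceil r\rceil$. By Step 1, the event $\{B\notin G+r\mathcal K\}$ is almost surely covered by
\[
T_{j_1}=\Omega_{j_1}^3\cap\{B\notin G+r\mathcal K\}\qquad\text{and}\qquad T_j=\Omega_j^3\setminus\Omega_{j-1}^3\quad(j>j_1).
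\]
We may take $T'_{j_1}=\{B\notin G+(r-1)\mathcal K\}$ and $T_j'=(\Omega_{j-1}^2)^c$. Their probabilities are bounded by \eqref{borell} and Step 1. Summing \eqref{loc} over $j$, for $f$ supported near $y$, proves the second assertion. For the first, take $j_1=j_0+1$ and $T_{j_1}=\Omega_{j_1}^3$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
For bounded $u$, use the first assertion of Proposition \ref{upper}. For large $u$, put $r=u-2Cu^{1-\kappa_1}$, with $C$ from Proposition \ref{track}(a).

Suppose that $D_\lambda(y,\Phi(x;\ep(w'+h)))<1/r$ for some $w'\in G$ and $\cm h\le r$. By Proposition \ref{track}(b) with $w=0$, the point $y$ belongs to the compact set $\{\Phi(x;\ep k):k\in\operatorname{supp}\nu\}$. Then (a) gives $u\le r+Cr^{1-\kappa_1}<u$, a contradiction. So Proposition \ref{upper} applies, and
\[
v(y,\ep)\,p(t,x,y)\le r^Ce^{-(r-1)^2/2}\le\exp\big(-u^2/2+Cu^{2-\kappa}\big).\qedhere
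\]
\end{proof}

\subsection{Failure of the global lower bound in the hypoelliptic case}

We now prove Theorem \ref{counter}. The system has one cheap trajectory, driven by a straight line. It is rigid, like the abnormal curves of sub-Riemannian geometry \cite{Mon94}: deviations from it accumulate in nonnegative integrals. A finite hierarchy of such integrals amplifies the noise to size one. Off this trajectory, progress is slowed by the trap in the example of Theorem \ref{dist}.

Let $H>1/2$. Fix $\delta\le(H-1/2)/100$ with $1/\delta\in\mathbb N$, and take $\gamma=H-\delta$. Put $K=29+1/\delta$. Below, $L$ is a large integer and $R=L^{1/\delta}$, so that $R^{\gamma-1/2}\ge L^{99}$. The driver is $z=(z^1,\dots,z^4)$, and all integrals are Young integrals.

\medskip\noindent\emph{The polynomial system.} We define coordinates $x_i$, with integer weights $a_i$, in levels $0,\dots,K$. Level $0$ consists of $x_1$, with $dx_1=dz^2$ and $a_1=1$. Suppose the coordinates up to level $j$ are $x_1,\dots,x_{n_j}$. Put
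\[
b_j=2\prod_{i\le n_j}a_i,\qquad\omega_j(x)=\Big(\sum_{i\le n_j}x_i^{b_j/a_i}\Big)^{1/b_j}.
\]
Level $j+1$ adds coordinates $Y_0,\dots,Y_k$, where $k=4b_j/\delta$, $Y_i$ has weight $b_j+1+i$, and
\[
dY_0=\omega_j(x)^{b_j}dz^1,\qquad dY_i=Y_{i-1}\,dz^1 .
\]
This is a triangular system $dx_i=P_i(x)\,dz^1$, $i\ge2$. It is invariant under the dilations $(z,x_i)\mapsto(sz,s^{a_i}x_i)$. Let $f$ be a function of $x_1,\dots,x_{n_j}$ that is smooth off the origin and homogeneous of degree $a\ge1$. Dilating to the case $\omega_j(x_s)+\|z\|_{[s,t]}=1$ shows that
\begin{equation}\label{lip}
|f(x_t)-f(x_s)|\le C\|z\|_{[s,t]}\big(\omega_j(x_s)+\|z\|_{[s,t]}\big)^{a-1}.
\end{equation}

We also need a positivity estimate. Suppose that on an interval $T$ the path $z^1$ has increment $\Delta>0$ and $\|z^1\|_T\le3\Delta$. Let $F\ge0$ satisfy $\|F\|_T\le\theta$. Young's estimate bounds $|\int_TF^bdz^1-\Delta\sup_TF^b|$ by $C\Delta\theta\sup_TF^{b-1}$. Hence
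\begin{equation}\label{pos}
\int_TF^b\,dz^1\ge\Delta\Big(\frac12\sup_TF^b-C\theta^b\Big).
\end{equation}

\begin{lem}\label{descent}
Let $1\le j\le K$, let $L$ be large, and let $R^{-2}\le\eta\le1/L$. Suppose that on $[0,1]$ the path $(z^1,z^2)$ is the sum of a linear path with slope $(1,e)$, $|e|\le1$, and a path with $\gamma$-H\"older seminorm at most $\eta$. If a solution of the polynomial system satisfies $\omega_j\le2/L$ on $[0,1]$, then $\omega_{j-1}\le C\eta^{4/3}$ on $[1/3,2/3]$.
\end{lem}

\begin{proof}
Let $b=b_{j-1}$, and let $Y_0,\dots,Y_k$ be the coordinates of level $j$. Assume $z^1_0=0$. Choose $\psi\in C_c^\infty(0.1,0.9)$ with $\psi\ge0$ and $\psi=1$ on $[1/4,3/4]$. Put $F=\psi(z^1)\,\omega_{j-1}(x)$. On an interval of length $s\ge\eta^2$, the perturbation has norm at most $\eta s^\gamma\le s/2$. So, by \eqref{lip}, $F$ has norm at most $Cs$ there.

Cut $[0,1]$ into steps of length between $\eta^2$ and $2\eta^2$. Summing \eqref{pos} over the steps gives
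\[
\int_0^1F^bdz^1\ge\frac14\int_0^1F^bdt-C\eta^{2b}.
\]
On the other hand, $k+1$ integrations by parts give
\[
\int_0^1F^bdz^1=\int_0^1\psi^b(z^1)\,dY_0=\pm\int_0^1(\psi^b)^{(k+1)}(z^1)\,Y_k\,dz^1 .
\]
On each step, the supremum and the variation norm of $Y_k$ are at most $CL^{-k}=CR^{-4b}\le C\eta^{2b}$, by \eqref{lip}. So the last integral is at most $C\eta^{2b}$, and $\int_0^1F^bdt\le C\eta^{2b}$.

If $F_*=\max F$ exceeds a large multiple of $\eta^2$, then $F\ge F_*/2$ on an interval of length $cF_*$. Hence $F_*^{b+1}\le C\eta^{2b}$. Since $b\ge2$, the lemma follows.
\end{proof}

\noindent\emph{The vector fields.} Let $\phi$ be a smooth odd function with only nondegenerate critical points, such that $\phi(s)=s$ on $[0,1]$, $\phi\ge1$ on $[1,\infty)$, and $\phi(s)=3+\sin s$ for large $s$. We apply $\phi$ to vectors coordinatewise. Let $\chi\in C_c^\infty(-1,1)$ satisfy $0\le\chi\le1$ and $\chi(0)=1$. Put $F=\omega_K(\phi(x))$ and $b=b_K$. Our system has state $(x,\zeta,y)$, starts at $0$, and reads
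\begin{equation}\label{sys}
\begin{gathered}
dx_1=dz^2,\qquad dx_i=P_i(\phi(x))\,dz^1\quad(i\ge2),\qquad d\zeta=F^b\,dz^1,\\
dy=\chi(\zeta)\,dz^1+\cos y\,dz^3+\sin y\,dz^4 .
\end{gathered}
\end{equation}
Where $F<1$, the equations for $x$ are those of the polynomial system. Using \eqref{lip} where $F$ is small, and smoothness elsewhere, we get $\|F\|_T\le C\|z\|_T$ whenever $\|z\|_T\le1$.

We check \eqref{hor}. Let $\mathcal M$ be the $C_b^\infty$-module generated by the $V_i$ and their brackets. It is a Lie algebra, and it contains $\partial_y$ and $\partial_{x_1}$. Regard $\zeta$ as $x_{n_K+1}$, and suppose $\partial_{x_i}\in\mathcal M$ with $i\le n_K$. Then for $k\ge1$,
\[
\operatorname{ad}_{\partial_{x_i}}^kV_1=\sum_{i'}(\phi^{c_{i'}})^{(k)}(x_i)\,\partial_{x_{i'}}\in\mathcal M .
\]
The sum runs over the coordinates whose equation involves $x_i$. It includes $i'=i+1$, and the exponents $c_{i'}\ge1$ are distinct.

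A nonconstant polynomial of degree at most $n$ in $\phi$ has, at every point, a nonzero derivative of order between $1$ and $2n$. So the matrix $((\phi^{c_{i'}})^{(k)})$, with $k\le2\max c_{i'}$, has full column rank everywhere. This holds uniformly, because $\phi$ is periodic near $\pm\infty$. The matrix thus has a $C_b^\infty$ left inverse, and $\partial_{x_{i+1}}\in\mathcal M$. By induction, \eqref{hor} holds for some $l$.

\begin{proof}[Proof of Theorem \ref{counter}]
The control $(Rt,0,0,0)$ joins $0$ to $y_R=(0,0,R)$. So $d(0,y_R)\le CR$, and $d(0,y_R)\to\infty$ by Theorem \ref{dist}. We will find a typical set $G$ such that
\begin{equation}\label{goal}
z=w+h,\quad w\in G,\quad\cm h\le LR\quad\Longrightarrow\quad|y_1|\le R/2 ,
\end{equation}
where $y_1$ is the last coordinate at time $1$. Proposition \ref{upper} with $r=LR=R^{1+\delta}$ then gives $p(1,0,y_R)\le\exp(-R^{2+2\delta}/3)$, which proves the theorem.

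\emph{Step 1: the set $G$.} Put $\tau_j=L^{j-27}R^{-2}$ and $s=\tau_1/L$. Suppose $B^2$ is within $s^H$ of an affine function on some interval of length $\tau_1/3$. Then at least $L/4$ consecutive second differences of $B^2$ on the grid $s\mathbb Z$ are at most $4s^H$ in modulus. Given the past, each new grid value has variance at least $cs^{2H}$, by the Mandelbrot--Van Ness representation. So this event has probability at most $s^{-1}e^{-cL}$, which tends to $0$. We take $G$ disjoint from it.

\emph{Step 2: reduction to good intervals.} Cut $[0,1]$ into intervals $I$ of length $L^{11}/R$. Call $I$ \emph{good} if
\[
E_I(h)+\int_I|\dot h|^2dt\le L^6R^2|I| .
\]
The other intervals have total length at most $CL^{-4}$. By Cauchy--Schwarz, the integral of $|\dot h|$ over them is at most $CR/L$. On any $I$, the coordinate $y$ moves by at most $C(1+\int_I|\dot h|)$. So these intervals contribute at most $CR/L$ to $|y_1|$.

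Let $I$ be good, and let $e$ be the mean of $\dot h$ on $I$. Then $|e|\le L^3R$ and $E_I(h)\le L^{17}R$. By \eqref{emb2} and \eqref{hol},
\begin{equation}\label{flat}
\|z-et\|_I\le C\big(1+E_I(h)^{1/2}\big)|I|^\gamma\le L^{-79}.
\end{equation}
We can cut $I$ into $L^{14}$ pieces on which $\|z\|\le2$. So the part of $dy$ driven by $z-et$ contributes at most $1$ over any subinterval of $I$.

Whenever $y$ moves by $3\pi$, it crosses a segment of length $\pi$ on which $e^3\cos y+e^4\sin y$ does not help the motion. During that crossing, $|e^1|\int\chi(\zeta)\,dt\ge\pi-1$. Hence $y$ moves on $I$ by at most $3\pi(1+\Lambda)$, where
\[
\Lambda=|e^1|\cdot\big|\{t\in I:|\zeta_t|\le1\}\big| .
\]
There are $R/L^{11}$ intervals, so \eqref{goal} follows if $\Lambda\le L^{10}$ on every good interval. Suppose instead that $\Lambda>L^{10}$ for some good $I$. Changing the sign of $z^1$ only changes the signs of some of the coordinates $x_i$ and $\zeta$, so we may assume $e^1>0$.

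\emph{Step 3: an interval on which $x$ is small.} We have $e^1\ge R/L$. There is also an interval $I'\subset I$ with $|I'|\ge L^7/R$ and $|\zeta|\le1$ at both ends. Cut $I'$ into steps of length comparable to $L^{-50}/e^1$. By \eqref{flat}, we can apply \eqref{pos} on each step, with $\theta=CL^{-46}$. Thus
\[
2\ge\int_{I'}F^b\,dz^1\ge\frac{e^1}4\int_{I'}F^b\,dt-CL^{14-46b}.
\]
The interval $I'$ contains $L^5$ non-overlapping intervals of length $\tau_K=L^2/R$. If $F$ reaches $1$ on one of them, then $F\ge1/2$ there for a time $c/(L^3R)$. This contributes at least $cL^{-4}$ to $e^1\int_{I'}F^bdt$, so it cannot happen on all of them.

We obtain an interval $T_K$ of length $\tau_K$ on which the polynomial system holds and $\omega_K<1$. In particular $|z^2|=|x_1|<1$ on $T_K$, so \eqref{flat} gives $|e^2|\le3R/L^2$.

\emph{Step 4: descent.} Given $T_j$ with $j\ge2$, let $T_{j-1}$ have the least energy among $\lfloor L/3\rfloor$ non-overlapping intervals of length $\tau_{j-1}$ in the middle third of $T_j$. Since $E_{T_K}(h)\le L^{17}R$, we get
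\[
E_{T_j}(h)\le4^{K-j}L^{15}R^2\tau_j\le L^{16}R^2\tau_j .
\]
Let $e_j$ be the mean of $\dot h$ on $T_j$. Applying \eqref{emb2} to $T_K\subset I$ and to each $T_{j-1}\subset T_j$ gives $|e_j-e|\le RL^{-89}$. Hence
\[
R/(2L)\le e_j^1\le2L^3R,\qquad|e_j^2|\le e_j^1 .
\]
Put $\ell_j=e_j^1\tau_j$. Reparametrize $T_j$ over $[0,1]$ and dilate by $1/\ell_j$. By \eqref{emb2} and \eqref{hol}, the driver then has the form required in Lemma \ref{descent}, with
\[
\eta_j=C\big(1+L^8R\tau_j^{1/2}\big)\tau_j^\gamma/\ell_j .
\]
Since $L^{-26}R^{-2}\le\tau_j\le L^2/R$, we have
\[
R^{-2}\le\eta_j\le CL^{14}R^{1-2\gamma}+CL^{10}R^{1/2-\gamma}\le L^{-80}.
\]

We claim that $\omega_j\le2\ell_j/L$ on $T_j$ for $1\le j\le K$. This holds for $j=K$, because $\ell_K\ge L/2$. If it holds for $j$, then Lemma \ref{descent} gives
\begin{equation}\label{down}
\omega_{j-1}\le C\eta_j^{4/3}\ell_j\qquad\text{on the middle third of }T_j .
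\end{equation}
For $j\ge2$ we have $\ell_{j-1}\ge\ell_j/(2L)$, so the claim follows for $j-1$.

Finally, take $j=1$ in \eqref{down}. Here $\omega_0=|z^2|$ and $\eta_1\ell_1\le C\tau_1^\gamma\le CL^3\tau_1^H$. So $|z^2|\le CL^{-23}\tau_1^H$ on the middle third of $T_1$. Also $E_{T_1}(h)\le L^{-10}$, so by \eqref{emb2} the path $h^2$ is within $CL^{-5}\tau_1^H$ of an affine function on $T_1$. Therefore $w^2=z^2-h^2$ is within $(\tau_1/L)^H$ of an affine function on an interval of length $\tau_1/3$. This contradicts the choice of $G$, and \eqref{goal} follows.
\end{proof}

\end{document}
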